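\documentclass[12pt, draftclsnofoot, onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\CN}{\mathcal{CN}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bu}{\mathbf{u}}

\begin{document}

\title{Secrecy Rate of Spatially Sparse Millimeter-Wave Massive MIMO Channels via a Counting Argument}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper, we give an elementary proof of the secrecy rate formula of Xu, Xu, Ng, and Swindlehurst for sparse millimeter-wave (mm-Wave) massive multiple-input multiple-output (MIMO) channels with artificial noise (AN). As far as outage is concerned, each AN beam acts like a coin toss: it either removes one receive dimension or has no effect. Chebyshev's inequality for the number of removed dimensions then yields the rates of both the legitimate user and the eavesdropper, with explicit error terms. Neither the Mar\v{c}enko--Pastur law nor a Wishart approximation is needed. It is shown that the closed-form secrecy rate is asymptotically achievable throughout its range of definition. The eavesdropper's term is asymptotically exact if and only if her number of radio-frequency (RF) chains is negligible compared with the number of transmit antennas. In the remaining case, the same argument gives the exact value.
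\end{abstract}

\section{Introduction}

Physical layer security protects a message by exploiting the difference between the channels of the intended receiver and the eavesdropper. Its information-theoretic basis was laid in \cite{Wyner} and \cite{CK}. In \cite{Goel}, a multi-antenna transmitter was shown to be able to create such a difference by emitting artificial noise (AN).

For massive multiple-input multiple-output (MIMO) systems, the resulting rates often have closed forms. The authors of \cite{Zhu} obtained one by replacing the eavesdropper's AN covariance with a moment-matched Wishart matrix. They noted that this step leaves their upper bound on her capacity unproved. Later, Xu, Xu, Ng, and Swindlehurst \cite{Xu} considered sparse millimeter-wave (mm-Wave) channels, with data on the legitimate user's dominant beams and AN on the nondominant ones. Their main result, \cite[Theorem~1]{Xu}, is a formula for the ergodic secrecy rate, from which their conclusions on sparsity are derived.

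The derivation in \cite{Xu}, which is the only one known to us, treats the two receivers separately. For the legitimate user, it imports a transform of the Mar\v{c}enko--Pastur law (see \cite{Tulino}) and replaces a random resolvent with a scalar matrix. For the eavesdropper, it uses the Wishart approximation and a limit theorem for inverse Wishart matrices. In both cases, a further matrix limit is then taken inside an expected log-determinant.

A different starting point is offered by the literature on minimum mean-square error (MMSE) reception. In \cite{GSC}, Gao, Smith, and Clark found the exact law of the output signal-to-interference-plus-noise ratio (SINR) in Rayleigh fading, building on the matrix-variate results of Khatri \cite{Khatri}. Another derivation by multivariate analysis appears in \cite{Nguyen}. The authors of \cite{Ali} averaged this law over a Poisson field of interferers and noticed that the result resembles the law of an order statistic. In the large-system limit, Tse and Hanly \cite{TH} used random matrix theory to characterize the SINR by a scalar equation in which each interferer contributes an ``effective interference''.

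We read the law of \cite{GSC} as the tail probability of a count. The Tse--Hanly equation then says that the mean count equals the number of receive dimensions. The law and the equation are due to those authors, but we derive both here and assume neither. Our contributions are the following.

1) We prove the law of \cite{GSC} by a $2\times2$ computation, and pass from it to ergodic rates by Chebyshev's inequality. One estimate serves both receivers. It reduces \cite[Theorem~1]{Xu} to a quadratic equation for the legitimate user and Jensen's inequality for the eavesdropper.

2) We determine the precise sense in which that theorem holds, since \cite{Xu} states it for ``large antenna arrays'' without specifying a limit. The stated rate is always asymptotically achievable. The eavesdropper's term, read as an equality, is false when her number of radio-frequency (RF) chains is proportional to the number of transmit antennas. We prove the equality when that ratio tends to zero and give the correct value otherwise.

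Section~II recalls the model, and Section~III states the main theorem. Section~IV recovers the sparsity bounds of \cite{Xu}. Two examples are evaluated in Section~V, and Section~VI concludes. Appendices~\ref{app:lemmas} and~\ref{app:main} contain the whole proof of the main theorem.

\emph{Notation}: We write $\mathbf{A}^H$ for the conjugate transpose of a matrix and $|\mathbf{A}|$ for its determinant. The circular complex Gaussian law with covariance $\mathbf{\Sigma}$ is $\CN(\mathbf{0},\mathbf{\Sigma})$, and $[x]^+=\max\{x,0\}$.

\section{System Model}

We use the model of \cite{Xu}, written after beam selection. The transmitter (Alice) has $N_t$ antennas and sends $M_t$ streams. The legitimate user (Bob) and the eavesdropper (Eve) have $M_r$ and $M_e$ RF chains.

\subsection{Channel Model}

For each receiver, $L_t$ of the $N_t$ transmit beams are dominant and have gain $1$. The others have gain $\eta\in(0,1)$. Given the gains, the channel vectors of the beams are independent, and a beam of gain $g$ has law $\CN(\mathbf{0},g\bI)$. Set
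\begin{align}
\rho\triangleq L_t/N_t\in(0,1),\qquad K\triangleq N_t-L_t .
\end{align}
Data occupy $M_t$ of Bob's dominant beams, and AN occupies his $K$ nondominant beams.

We need only two properties of Eve's gains:
\begin{itemize}
\item on average, $\rho M_t$ data beams and $\rho K$ AN beams are dominant for Eve;
\item the gains of distinct beams have nonpositive covariance.
\end{itemize}
Both hold for a fixed pattern with exactly these overlaps, which is the case computed in \cite{Xu}. Both also hold when Eve's dominant beams form a uniformly random set of size $L_t$.

\subsection{Secure Transmission over a Sparse Channel}

The data and the AN are independent white Gaussian vectors with total powers $\phi P$ and $(1-\phi)P$, where $0<\phi<1$. Bob has noise variance $\sigma_n^2$, and Eve is noiseless. Let $\bar{\bG}$ and $\hat{\bG}$ collect Bob's channel vectors for the data beams and the AN beams, respectively. Define $\bar{\bH}$ and $\hat{\bH}$ likewise for Eve. For $M_e<K$, the exact ergodic rates are
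\begin{align}
I_U&=\E\log_2\left|\bI+\frac{\phi P}{M_t\sigma_n^2}\bar{\bG}\bar{\bG}^H
\Big(\bI+\frac{(1-\phi)P}{K\sigma_n^2}\hat{\bG}\hat{\bG}^H\Big)^{-1}\right|,\\
I_E&=\E\log_2\left|\bI+c\,\bar{\bH}\bar{\bH}^H\big(\hat{\bH}\hat{\bH}^H\big)^{-1}\right|,
\qquad c\triangleq\frac{\phi K}{(1-\phi)M_t}.
\end{align}
As in \cite{Zhu} and \cite{Xu}, the ergodic achievable secrecy rate is defined by $I_S\triangleq[I_U-I_E]^+$.

\section{Secrecy Rate Analysis}

In this section, we compare the exact rates with the closed forms of \cite[Theorem~1]{Xu}. These are
\begin{align}
R_S&\triangleq[R_U-C_E]^+,\\
R_U&\triangleq M_t\log_2\left[1+\frac{M_r\phi P}{M_t\sigma_n^2}
\left(1-\frac{\mathcal{F}(\alpha,\beta)}{4\alpha\beta}\right)\right],\\
C_E&\triangleq\Psi(\tau_0),\qquad \tau_0\triangleq\frac{M_e}{(a-M_e)b},\label{CE}
\end{align}
where
\begin{gather}
\Psi(x)\triangleq M_t\big[\rho\log_2(1+cx)+(1-\rho)\log_2(1+c\eta x)\big],\\
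\mathcal{F}(\alpha,\beta)\triangleq
\left(\sqrt{\alpha(1+\sqrt\beta)^2+1}-\sqrt{\alpha(1-\sqrt\beta)^2+1}\right)^2,\\
\alpha\triangleq\frac{(1-\phi)\eta P}{\sigma_n^2},\quad
\beta\triangleq\frac{M_r}{K},\quad
\mu_i\triangleq\rho+\eta^i(1-\rho),\quad
a\triangleq\frac{K\mu_1^2}{\mu_2},\quad
b\triangleq\frac{\mu_2}{\mu_1}.
\end{gather}
Formula \eqref{CE} presupposes $M_e<a$. Note that $a<K$, since $\mu_1^2<\mu_2$.

By the \emph{large-array limit} we mean that $N_t,M_r,M_e\to\infty$ at arbitrary relative speeds subject to $M_e<a$, with $M_t$, $\rho$, $\eta$, $\phi$, and $P/\sigma_n^2$ fixed. To quantify the errors, let $\epsilon(w)\triangleq M_t/w+1/\sqrt{w}$ and
\begin{align}
\epsilon_U\triangleq\epsilon\Big(M_r\max\Big\{\frac1{1+\alpha},\,1-\beta\Big\}\Big),\qquad
\epsilon_E\triangleq\epsilon\Big(\eta^2M_e\Big(1-\frac{M_e}{K}\Big)\Big).
\end{align}
Both vanish in the large-array limit, the second because $M_e/K<\mu_1^2/\mu_2<1$.

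\begin{theorem}\label{thm:main}
If $M_e<a$ and $\epsilon_U,\epsilon_E\le1/2$, then
\begin{gather}
|I_U-R_U|\le4M_t\epsilon_U,\label{bob}\\
-4M_t\epsilon_E\le C_E-I_E\le4M_t\epsilon_E+M_t\log_2\frac{a}{a-M_e}.\label{eve}
\end{gather}
Consequently, in the large-array limit:
\begin{enumerate}
\item $I_U=R_U+o(1)$ and $I_S\ge R_S-o(1)$, so that $R_S$ is asymptotically achievable;
\item if $M_e/N_t\to0$, then $I_E=C_E+o(1)$ and $I_S=R_S+o(1)$.
\end{enumerate}
\end{theorem}
\begin{proof}
The proof is given in Appendix~\ref{app:main}.
\end{proof}

The condition in part 2) is a limitation of formula \eqref{CE} itself. The next proposition shows this and supplies Eve's rate when the condition fails.

\begin{proposition}\label{prop:sharp}
Let $\zeta\triangleq M_e/K$, and let $\tau_E$ be the positive root of
\begin{align}
\eta(1-\zeta)\tau^2+\big[\mu_1-(1+\eta)\zeta\big]\tau-\zeta=0.\label{quadE}
\end{align}
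In the large-array limit,
\begin{align}
I_E=\Psi(\tau_E)+o(1),\qquad C_E-I_E=M_t\log_2\frac{\tau_0}{\tau_E}+o(1).
\end{align}
In particular, $C_E-I_E\to0$ if and only if $M_e/N_t\to0$.
\end{proposition}
\begin{proof}
Clearing denominators in $\Phi(\tau)=M_e$, with $\Phi$ as in \eqref{PhiE}, gives \eqref{quadE}. The first formula therefore follows from \eqref{exactE}. The second follows because $c\tau_0>c\tau_E\to\infty$ by \eqref{sandwich}. Finally, $\tau_0=\zeta/(\mu_1-b\zeta)$, so $\tau_0/\tau_E$ is a continuous function of $\zeta\in(0,\mu_1^2/\mu_2)$ that diverges at the right endpoint. By \eqref{sandwich}, it exceeds $1$ everywhere and tends to $1$ as $\zeta\to0$.
\end{proof}

\textbf{Remark 1.}
The growth of $M_r$ and $M_e$ is also used in \cite{Xu}, where $\bar{\bG}^H\bar{\bG}$ and $\bar{\bH}^H\bar{\bH}$ are replaced with diagonal matrices. Large $N_t$ alone is not enough. For fixed $M_r$ and $N_t\to\infty$, the law of large numbers and dominated convergence give $I_U\to\E\log_2|\bI+\gamma\bar{\bG}^H\bar{\bG}|$, where $\gamma=\phi P/[M_t\sigma_n^2(1+\alpha)]$. By strict concavity, this is smaller than $\lim R_U=M_t\log_2(1+\gamma M_r)$.

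\textbf{Remark 2.}
Since \eqref{bob} and \eqref{eve} hold in finite dimensions, the parameters need not stay fixed. For instance, both conclusions of Theorem~\ref{thm:main} persist when $M_t^2=o(\min\{M_r,M_e\})$. They are also uniform in the signal-to-noise ratio (SNR) when $\beta$ stays below a constant smaller than $1$.

\section{Effects of Sparsity on Secrecy Rate}

The same scalar estimates give the two bounds of \cite[Theorem~2]{Xu}, in which sparsity appears as an additive term.

\begin{definition}
The sparsity measures of \cite{Xu} are $\chi_{\mathrm L}\triangleq\eta^{\rho-1}\mu_1$ and, for $\beta<1$, $\chi_{\mathrm H}\triangleq\eta^{\rho-2}\mu_1/(1-\beta)$.
\end{definition}

\begin{theorem}\label{thm:bounds}
If $M_e<a$, then
\begin{align}
R_S\le M_t\left[\log_2\Big(1+\frac{M_r\phi P}{M_t\sigma_n^2}\Big)
-\log_2\frac{\phi M_e}{(1-\phi)M_t}+\log_2\chi_{\mathrm L}\right]^+.\label{low}
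\end{align}
If also $\beta<1$, then
\begin{align}
R_S\le M_t\left[\log_2\frac{M_r}{M_e}+\log_2\chi_{\mathrm H}\right]^+.\label{high}
\end{align}
\end{theorem}
\begin{proof}
The proof is given in Appendix~\ref{app:bounds}.
\end{proof}

These bounds were stated in \cite{Xu} for low and high SNR, respectively, with $M_e\gg M_t$. As inequalities, they require none of these restrictions.

\section{Numerical Results}

We illustrate Proposition~\ref{prop:sharp} by evaluating the formulas directly. For $\rho=1/2$, $\eta=1/4$, and $\zeta=1/2$, we find $\tau_E=2$ and $\tau_0=5/2$. In the limit, \eqref{CE} thus overstates Eve's rate by $\log_2(5/4)\approx0.32$ bits/s/Hz per stream.

For $N_t=256$, $L_t=28$, $M_e=16$, and $\eta=0.1$, which are typical of the simulations in \cite{Xu}, we find $\tau_E\approx0.434$ and $\tau_0\approx0.448$. Here $C_E$ and $\Psi(\tau_E)$ differ by less than $0.05$ bits/s/Hz per stream. This compares only the two closed forms, since the condition $\epsilon_E\le1/2$ requires larger arrays.

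\section{Conclusions}

We proved the secrecy rate formula of \cite{Xu} by counting the receive dimensions lost to AN. The mean of the count determines the rate of each receiver, and its variance controls the error. The Wishart approximation for Eve turns out to be Jensen's inequality for this mean. This explains why the formula errs on the safe side for large arrays.

\appendices

\section{Preliminary Lemmas}\label{app:lemmas}

In both lemmas, $\bh$, $\bh_k$, and $\bu_j$ are independent $\CN(\mathbf{0},\bI_M)$ vectors, and
\begin{align}
\bB=\sigma\bI_M+\sum_{j=1}^Kd_j\bu_j\bu_j^H .
\end{align}
Here $d_j>0$, and either $\sigma>0$, or $\sigma=0$ and $K>M$. For $x>0$, let $Z(x)$ be the sum of a Poisson variable of mean $\sigma x$ and $K$ Bernoulli variables of means
\begin{align}
p_j(x)\triangleq\frac{d_jx}{1+d_jx},
\end{align}
all independent given the gains $d_j$. The first lemma is the formula of \cite{GSC} in probabilistic form.

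\begin{lemma}\label{lem:count}
For deterministic gains, $\Pr\{\bh^H\bB^{-1}\bh\le x\}=\Pr\{Z(x)\ge M\}$.
\end{lemma}

\begin{proof}
We may assume $\sigma>0$, since the case $\sigma=0$ follows by monotone convergence. Write $X_{M,K}=\bh^H\bB^{-1}\bh$, with $X_{0,K}=0$. The claim is trivial for $M=0$. For $K=0$, it holds because $\|\bh\|^2$ is a sum of $M$ independent unit exponentials, that is, the $M$th arrival time of a Poisson process. With $p=p_K(x)$, it remains to prove
\begin{align}
\Pr\{X_{M,K}\le x\}=(1-p)\Pr\{X_{M,K-1}\le x\}+p\Pr\{X_{M-1,K-1}\le x\},\label{rec}
\end{align}
because $\Pr\{Z(x)\ge M\}$ obeys the same recursion.

Let $\bB_0$ be $\bB$ without its last summand. The $2\times2$ matrix $\bW=[\bh,\bu_K]^H\bB_0^{-1}[\bh,\bu_K]$ has eigenvalues $0\le\lambda_1<\lambda_2$ almost surely. The rank-one inversion formula gives
\begin{align}
X_{M,K}=W_{11}-\frac{d_K|W_{12}|^2}{1+d_KW_{22}}
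=\frac{W_{11}+d_K\lambda_1\lambda_2}{1+d_KW_{22}}.
\end{align}
At $d_K=0$, this is $W_{11}=X_{M,K-1}$. As $d_K\to\infty$, it tends to $Y=\lambda_1\lambda_2/W_{22}$, which has the law of $X_{M-1,K-1}$. Indeed, condition on $\bu_K$ and rotate it onto the last coordinate axis. Then $\bB^{-1}$ tends to the inverse of the leading $(M-1)\times(M-1)$ block of $\bB_0$, bordered with zeros.

Put $y=\lambda_1+\lambda_2-\lambda_1\lambda_2/x$. Substituting $W_{22}=\lambda_1+\lambda_2-W_{11}$ shows that
\begin{align}
Y\le x\iff W_{11}\le y,\qquad
X_{M,K}\le x\iff W_{11}\le(1-p)x+py.\label{events}
\end{align}
The law of $\bW$ is invariant under unitary conjugation, and the squared modulus of a coordinate of a uniform unit vector in $\mathbb{C}^2$ is uniform on $[0,1]$. Hence, given the eigenvalues, $W_{11}$ is uniform on $[\lambda_1,\lambda_2]$. Neither endpoint lies strictly between $x$ and $y$, because
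\begin{align}
y-\lambda_1=\frac{\lambda_2}{x}(x-\lambda_1),\qquad
y-\lambda_2=\frac{\lambda_1}{x}(x-\lambda_2).
\end{align}
The conditional distribution function $F$ of $W_{11}$ is therefore affine between $x$ and $y$, so $F((1-p)x+py)=(1-p)F(x)+pF(y)$. Taking expectations and using \eqref{events} gives \eqref{rec}.
\end{proof}

We now allow random gains, jointly independent of the Gaussian vectors. Assume that the $d_j$ take values in a fixed set $\{d,\kappa d\}$ with $\kappa\ge1$ and have pairwise nonpositive covariances. Let $\gamma_1,\dots,\gamma_{M_t}$ be bounded positive signal gains. The mean count
\begin{align}
\Phi(x)\triangleq\E Z(x)=\sigma x+\sum_{j=1}^K\E\,p_j(x)
\end{align}
increases strictly from $0$ and eventually exceeds $M$. Let $\tau$ be the solution of $\Phi(\tau)=M$, which is the equation of \cite{TH}.

\begin{lemma}\label{lem:rate}
If $0<w\le\tau\Phi'(\tau)/\kappa$ and $\epsilon=\epsilon(w)\le1/2$, then
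\begin{align}
\left|\,\E\log_2\Big|\bI+\sum_{k=1}^{M_t}\gamma_k\bh_k\bh_k^H\bB^{-1}\Big|
-\sum_{k=1}^{M_t}\E\log_2(1+\gamma_k\tau)\right|\le4M_t\epsilon .
\end{align}
\end{lemma}

\begin{proof}
Add the streams one at a time, as in successive MMSE decoding \cite{VG}. By the rank-one determinant formula, the log-determinant equals $\sum_k\log_2(1+\gamma_kX_k)$, where
$X_k=\bh_k^H(\bB+\sum_{l<k}\gamma_l\bh_l\bh_l^H)^{-1}\bh_k$.
Apply Lemma~\ref{lem:count} given the gains. The earlier streams add between $0$ and $M_t$ to the count, so
\begin{align}
\Pr\{X_k>x\}\le\Pr\{Z(x)<M\},\qquad
\Pr\{X_k\le x\}\le\Pr\{Z(x)\ge M-M_t\}.\label{tails}
\end{align}

The Bernoulli variables have nonpositive covariances, since $p_j$ is an increasing affine function of the two-valued $d_j$. The two values of $1-p_j$ differ by a factor of at most $\kappa$, and $xp_j'=p_j(1-p_j)$. Thus
\begin{align}
\operatorname{Var}Z(x)\le\sigma x+\sum_j\E\{p_j\}\,\E\{1-p_j\}
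\le\sigma x+\kappa\sum_j\E\{p_j(1-p_j)\}\le\kappa x\Phi'(x).\label{var}
\end{align}

Put $x_-=(1-\epsilon)\tau$ and $x_+=\tau/(1-\epsilon)$. From
\begin{align}
|p_j(x)-p_j(\tau)|=|x-\tau|\,\frac{1+d_j\tau}{1+d_jx}\,p_j'(\tau)
\ge\frac{|x-\tau|}{\max\{x,\tau\}}\,\tau p_j'(\tau)
\end{align}
and the same inequality for the term $\sigma x$, we get
$|\Phi(x_\pm)-M|\ge\epsilon\tau\Phi'(\tau)\ge M_t+\kappa\sqrt w$.
Now apply Chebyshev's inequality in \eqref{tails}. By \eqref{var}, the resulting integrands are exact derivatives:
\begin{align}
\E\Big[\ln\frac{X_k}{x_+}\Big]^+&=\int_{x_+}^\infty\Pr\{X_k>x\}\frac{dx}{x}
\le\int_{x_+}^\infty\frac{\kappa\Phi'(x)\,dx}{(\Phi(x)-M)^2}\le\frac1{\sqrt w},\\
\E\Big[\ln\frac{x_-}{X_k}\Big]^+&=\int_0^{x_-}\Pr\{X_k\le x\}\frac{dx}{x}
\le\int_0^{x_-}\frac{\kappa\Phi'(x)\,dx}{(M-M_t-\Phi(x))^2}\le\frac1{\sqrt w}.
\end{align}
Finally, $(1+\gamma_kX_k)/(1+\gamma_k\tau)$ lies between $1$ and $X_k/\tau$. The error for each stream is therefore at most $-\log_2(1-\epsilon)+1/(\sqrt w\ln2)\le4\epsilon$.
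\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{app:main}

We apply Lemma~\ref{lem:rate} once for each receiver.

For Bob, take $M=M_r$, $\sigma=\kappa=1$, $d_j=\alpha/K$, and $\gamma_k=\phi P/(M_t\sigma_n^2)$. The root $\tau_U$ satisfies
\begin{align}
\tau_U+Kp=M_r,\qquad p=\frac{\alpha\tau_U}{K+\alpha\tau_U}.\label{PhiU}
\end{align}
With $\tau_U=M_r(1-q)$ and $A=1+\alpha+\alpha\beta$, this becomes $\alpha\beta q^2-Aq+\alpha=0$. The polynomial is negative at $1$ and $q<1$, so $q$ is the smaller root:
\begin{align}
q=\frac{A-\sqrt{A^2-4\alpha^2\beta}}{2\alpha\beta}
=\frac{\big(\sqrt{A+2\alpha\sqrt\beta}-\sqrt{A-2\alpha\sqrt\beta}\,\big)^2}{4\alpha\beta}
=\frac{\mathcal{F}(\alpha,\beta)}{4\alpha\beta}.
\end{align}
Hence $\sum_k\log_2(1+\gamma_k\tau_U)=R_U$. By \eqref{PhiU}, the quantity $\tau_U\Phi'(\tau_U)=\tau_U+Kp(1-p)$ is at least $\tau_U\ge M_r/(1+\alpha)$, and also at least $M_r(1-p)\ge M_r(1-\beta)$. Lemma~\ref{lem:rate} gives \eqref{bob}.

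For Eve, take $M=M_e$, $\sigma=0$, and $\kappa=1/\eta$. Let $d_j$ be her gain on the $j$th AN beam, and let $\gamma_k$ be $c$ times her gain on the $k$th data beam. Then $\sum_k\E\log_2(1+\gamma_kx)=\Psi(x)$ and, with $\theta=\rho/\mu_1$,
\begin{align}
\Phi(x)=K\left[\frac{\rho x}{1+x}+\frac{(1-\rho)\eta x}{1+\eta x}\right]
=abx\left[\frac{\theta}{1+x}+\frac{1-\theta}{1+\eta x}\right].\label{PhiE}
\end{align}
At the root $\tau_E$, the two possible values of $1-p_j$ differ by a factor of at most $1/\eta$ and have weighted average $1-M_e/K$. Each is thus at least $\eta(1-M_e/K)$, so
$\tau_E\Phi'(\tau_E)=\sum_j\E\{p_j(1-p_j)\}\ge\eta M_e(1-M_e/K)$.
Lemma~\ref{lem:rate} gives
\begin{align}
|I_E-\Psi(\tau_E)|\le4M_t\epsilon_E.\label{exactE}
\end{align}
Since $\theta+(1-\theta)\eta=b$, Jensen's inequality in \eqref{PhiE} yields $\Phi(x)>abx/(1+bx)$. Also $\Phi(x)<abx$. At $x=\tau_E$, these inequalities read
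\begin{align}
\frac{M_e}{ab}<\tau_E<\frac{M_e}{(a-M_e)b}=\tau_0.\label{sandwich}
\end{align}
Therefore $0<C_E-\Psi(\tau_E)\le M_t\log_2(\tau_0/\tau_E)\le M_t\log_2\frac{a}{a-M_e}$, which together with \eqref{exactE} proves \eqref{eve}.

Parts 1) and 2) follow because $[\,\cdot\,]^+$ is nondecreasing and $1$-Lipschitz, and $a$ is a fixed positive multiple of $N_t$. \hfill$\square$

\section{Proof of Theorem~\ref{thm:bounds}}\label{app:bounds}

By \eqref{sandwich} and the convexity of $y\mapsto\log_2(1+e^y)$,
\begin{align}
C_E\ge\Psi\Big(\frac{M_e}{ab}\Big)\ge M_t\log_2(1+r),\qquad
r\triangleq\frac{\phi M_e}{(1-\phi)M_t\chi_{\mathrm L}}.
\end{align}
Combining this with $\tau_U\le M_r$ and $1+r>r$ gives \eqref{low}.

If $\beta<1$, then $p\le\beta$ in \eqref{PhiU} implies $\tau_U\le M_r/[\alpha(1-\beta)]$. Hence $R_U\le M_t\log_2(1+u)$, where $u=\phi M_r/[(1-\phi)M_t\eta(1-\beta)]$. Since $(1+u)/(1+r)\le\max\{1,u/r\}$ and $u/r=\chi_{\mathrm H}M_r/M_e$, we obtain \eqref{high}. \hfill$\square$

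\end{document}
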